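\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}
\usepackage[]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Running Time of Factorized Gradient Descent]{On the Running Time of Gradient Descent for Over-parametrized Matrix Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that gradient descent on the factorization $X=UU^T$ does not solve positive semidefinite least squares problems in polynomial time, although the landscape has no spurious local minima when $U$ is wide. For explicit noiseless problems in dimension $d$ with entries of $O(\log d)$ bits, it takes time $d^{\Omega(d)}$ to reduce the loss by a factor of $20$. This holds at every width and for every initialization in a ball of polynomial radius. For the gradient flow, the bound extends to strongly convex losses, to two-layer linear networks with weight decay and to mean field networks with quadratic activation. The proof applies Wojtowytsch's comparison between energy dissipation and exponential growth to determinants. We also obtain a uniform upper bound on the running time.
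\end{abstract}

\maketitle

\section{Introduction}

A standard way to minimize a convex function $f$ over positive semidefinite $d\times d$ matrices is to write $X=UU^T$ with $U\in\R^{d\times m}$ and to run gradient descent on $U$. This is the Burer-Monteiro method \cite{BM03}. It is used in matrix sensing and phase retrieval, and it describes the training of a two-layer network with $m$ neurons and quadratic activation. For $m\geq d$, every second order critical point of the factorized problem is a global minimizer \cite{JBAS10}, and randomly initialized gradient descent avoids all other critical points \cite{LSJR16}.

These facts do not say how long the algorithm takes. Polynomial bounds are known for least squares problems whose measurements commute, are random or are close to an isometry. To our knowledge, the general question has been open:
\begin{quote}
{\em Does over-parametrized gradient descent solve positive semidefinite least squares problems in polynomial time?}
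\end{quote}
This is a basic case of two broader problems. Du et al.\ \cite{DJL17} constructed an artificial landscape in which gradient descent needs exponential time to pass a chain of saddle points, and asked which structured classes of functions are free of this effect. Chizat and Bach \cite{CB20,BC21} asked for quantitative versions of the convergence theorems for infinitely wide two-homogeneous models. Matrix factorization is a particularly favorable case for both. The objective is a quartic polynomial, $d$ neurons reproduce the infinite-width dynamics exactly, and the underlying convex problem is easy.

We answer the question in the negative. A special case of the main result reads as follows.

\begin{theorem*}
For every even $d\geq4$ there is a loss
\[
f(X)=\frac12\sum_i\big(\langle A_i,X\rangle-b_i\big)^2
\]
with fewer than $2d$ terms and rational data of $O(\log d)$ bits per entry which vanishes at a positive definite matrix of polynomial norm and has the following property. For every $m$ and every $U(0)\in\R^{d\times m}$ of operator norm at most $d$, the gradient flow
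\[
\dot U=-\nabla f(UU^T)\,U
\]
satisfies
\[
f\big(U(t)U(t)^T\big)\geq\frac1{20}\,f\big(U(0)U(0)^T\big)\geq 1\qquad\text{for all }t\leq d^{\,d/2-1}.
\]
\end{theorem*}

The same bound holds for the number of steps of gradient descent, with small constant step size or with a line search. Three features of the result deserve emphasis.
\begin{itemize}
\item The initial condition is arbitrary in a ball around the origin. Neither random nor small initialization helps, and the instance is not tuned to a trajectory.
\item The width is arbitrary. In particular, the time to convergence in the mean field regime can be exponential even if the training problem is tractable and realizable by $d$ neurons.
\item The plateau occurs at a constant fraction of the initial loss. It is unrelated to slow local convergence at a degenerate minimizer.
\end{itemize}

Our method comes from the study of mean field ReLU networks by Wojtowytsch \cite{Woj20}, which builds on \cite{CB18}. There, two time scales are compared. The energy dissipation is integrable in time, so the second moments of the parameters grow sublinearly. The model is two-homogeneous, so a velocity potential with a non-zero limit would make them grow exponentially, provided that all directions carry mass. The second effect outweighs the first, which rules out such a limit.

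We make the same comparison for the determinants of $2\times2$ diagonal blocks of $UU^T$, which measure to what extent all directions carry mass. By homogeneity, each determinant changes at an exponential rate given by the trace of a block of $\nabla f$. By the dissipation bound, the trajectory is almost critical outside a set of times of polynomial measure. Over long intervals, it therefore suffices to know these traces at almost critical points, which is a question of algebra. We design a chain of blocks in which the next determinant decays quickly for as long as the current one is small, while no determinant can recover quickly. Every block then multiplies the waiting time.

After a survey of the literature, Section \ref{section background} introduces the dynamics and the family of losses. Section \ref{section main} contains the lower bounds and a complementary upper bound. In Section \ref{section examples} we compare them with situations in which convergence is fast, and Section \ref{section conclusion} lists open questions. The lower bounds are proved in Appendix \ref{appendix proofs} and the upper bound in Appendix \ref{appendix upper}.

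\subsection{Related Work}

An overview of factorized methods is given in \cite{CLC19}. Gradient descent is known to be efficient without a warm start for matrix square roots \cite{JJKN17}, for Gaussian phase retrieval \cite{CCFM19} and for over-parametrized matrix sensing under a restricted isometry property \cite{LMZ18,SS21}. For commuting measurements, the flow from a multiple of the identity is a mirror flow \cite{GWB17,AW20}, and the excess loss is $O(1/t)$. Zhang and Peyr\'e \cite{ZP26} prove an explicit linear rate for wide two-layer linear networks when the loss is a Polyak-\L ojasiewicz function of the predictor. Theorem \ref{theorem weight decay} shows that the picture changes when weight decay is added.

In the opposite direction, Xiong, Ding and Du \cite{XDD24} show that over-parametrization can slow the final convergence in matrix sensing from a linear to a polynomial rate. The exponential lower bounds closest to ours are those of \cite{DJL17}, for a function assembled from splines, and of \cite{LWCC23}, for softmax policy gradient methods. We take from both the idea of a sequence of plateaus whose lengths grow geometrically. Neither objective is the factorization of a convex function. Convexity is the main obstacle here, since in the commutative case it forces long plateaus to be low. We also use a variant of Nesterov's quadratic chain \cite[Section 2.1.2]{Nes04}. The description of factorized gradient flow as a passage through critical points of increasing rank appears in \cite{LLL21}.

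The convergence theorems for wide networks in \cite{CB18,Woj20,PPP26} are qualitative. Rates for flows of kernel discrepancies are studied in \cite{CCCF26}. Wojtowytsch and E \cite{WE20} use the sublinear growth of moments to prove slow convergence for targets which networks of small norm cannot approximate. In our examples, the target is represented exactly with polynomial norm.

\subsection{Notations and Terminology}

We write $\Sym^d$ for the symmetric $d\times d$ matrices and $\succeq$ for the semidefinite order. The Euclidean and Frobenius norms are denoted by $|\cdot|$, with inner product $\langle\cdot,\cdot\rangle$, and operator norms by $\|\cdot\|$. The letter $C$ denotes an absolute constant and $C_d$ a constant which depends only on $d$. We have made no attempt to optimize exponents.

\section{Background and Assumptions}\label{section background}

\subsection{Loss and Dynamics}

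A {\em least squares loss} on $\Sym^d$ is a function
\[
f(X)=\frac12|\A X-b|^2,\qquad(\A X)_i=\langle A_i,X\rangle,\qquad A_i\in\Sym^d.
\]
The entries of $\A X-b$ are its {\em residuals}. Given $U\in\R^{d\times m}$, we set $X=UU^T$ and $G=\nabla f(X)\in\Sym^d$. The gradient flow of $U\mapsto\frac12f(UU^T)$ satisfies
\begin{equation}\label{eq flow}
\dot U=-GU,\qquad\dot X=-GX-XG,\qquad\frac{d}{dt}f(X)=-2\,|GU|^2.
\end{equation}
Hence $\int_0^t|\dot U|^2\leq\frac12f(X(0))$. As in \cite[Lemma 3.3]{Woj20}, it follows that $|U(t)|=O(\sqrt t)$, so the flow exists for all time.

Gradient descent is the iteration $U^{k+1}=U^k-\eta_kG^kU^k$. We allow all step sizes with the following properties.
\begin{enumerate}[label=(S\arabic*), ref=(S\arabic*)]
\item\label{S1} {\em Bounded steps}: $0<\eta_k\leq1$ and $\eta_k\|G^k\|\leq1$.
\item\label{S2} {\em Armijo condition}: $f(X^{k+1})\leq f(X^k)-\eta_k|G^kU^k|^2$.
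\end{enumerate}
Backtracking produces such steps. If the initial sublevel set is bounded, as it is below, every sufficiently small constant step size is also allowed.

For $S>0$, the function
\begin{equation}\label{eq scaling}
f_S(X)=S\,f(X/S)=\frac12\big|S^{-1/2}\A X-S^{1/2}b\big|^2
\end{equation}
is again a least squares loss. The map $U\mapsto\sqrt S\,U$ takes trajectories of $f$ to trajectories of $f_S$. It does not change time, step sizes or the validity of \ref{S1} and \ref{S2}.

\subsection{The Mean Field Regime}

Let $\pi$ be a probability measure on $\R^d$ with second moment matrix $X_\pi=\int ww^T\,\pi(\mathrm dw)$. The two-layer network with quadratic activation and parameter distribution $\pi$ is
\[
a\mapsto\int(w^Ta)^2\,\pi(\mathrm dw)=a^TX_\pi a.
\]
For samples $(a_i,b_i)$, its empirical risk is $\mathcal R(\pi)=\frac12f(X_\pi)$, where $A_i=a_ia_i^T$. The velocity potential $\delta\mathcal R/\delta\pi$ is the quadratic form $\frac12w^TGw$. The Wasserstein gradient flow therefore moves particles by $\dot w=-Gw$, and $X_{\pi_t}$ solves the closed equation for $X$ in \eqref{eq flow}.

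\subsection{A Family of Loss Functions}\label{section family}

Fix integers $n\geq1$ and $N\geq1000\,n$, and let $d=2n+2$. We divide the diagonal of $X\in\Sym^d$ into two $1\times1$ blocks and $n$ blocks of size $2\times2$, written as
\[
X_{-1}=N^{67}\omega,\qquad X_0=x_0,\qquad X_j=\begin{pmatrix}x_j&z_j\\z_j&y_j\end{pmatrix}\quad(1\leq j\leq n).
\]
Define $3n+2$ residuals by $r_{-1}=\omega-1$, $r_0=2\omega-1-x_0$ and, for $1\leq j\leq n$,
\begin{equation}\label{eq residuals}
\begin{aligned}
r_j&=N(x_{j-1}-x_j)-(n+1-j)N^{-2},\\
p_j&=N^{17}y_j-N^8x_{j-1}-N\omega,\\
q_j&=N^{14}z_j-N\omega.
\end{aligned}
\end{equation}
Our loss is
\begin{equation}\label{eq hard}
f(X)=\frac12\sum_{j=-1}^nr_j^2+\frac12\sum_{j=1}^n\big(p_j^2+q_j^2\big).
\end{equation}
It depends only on the diagonal blocks, so $G$ is block diagonal with blocks $G_{-1},\dots,G_n$.

The variable $\omega$ moves slowly and serves as a clock. Once it has advanced far enough, the residuals $r_j$ pull $x_0,\dots,x_n$ from near $0$ to near $1$, one after another. The residuals $p_j$ and $q_j$ prescribe $y_j$ and $z_j$. Since
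\begin{equation}\label{eq schur}
x_j=\frac{z_j^2}{y_j}+\frac{\det X_j}{y_j},
\end{equation}
the variable $x_j$ cannot follow the pull while $\det X_j$ is small.

\begin{lemma}\label{lemma basic}
The measurement matrices of \eqref{eq hard} form a basis of the block diagonal symmetric matrices. We have $\|\A\|\leq N^{18}$, and the inverse of $\A$ on block diagonal matrices has norm at most $N^C$. The loss vanishes at a block diagonal matrix with $N^{-10}I\preceq X^*\preceq N^{67}I$. Moreover, every $X\succeq0$ with $f(X)\leq2$ has the following properties.
\begin{enumerate}
\item We have $\omega\leq3$, $\tr X\leq N^{68}$ and $|G_{-1}|\leq N^{-65}$. For $0\leq j\leq n$, we have $\tr X_j\leq9$ and $|\tr G_j|\leq N^{18}$.
\item If $\omega\leq\frac14$, or if $x_j\leq N^{-7}$ for some $0\leq j\leq n$, then $f(X)\geq\frac1{11}$.
\item If $\omega\geq\frac18$ and $1\leq j\leq n$, then $y_j\geq N^{-17}$ and $z_j^2/y_j\leq N^{-9}$. The slope $\lambda_j=z_j/y_j$ satisfies $0<\lambda_j\leq2N^3$ and
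\[
x_{j-1}\leq N^{-7}\ \Rightarrow\ \lambda_j\geq\frac{N^3}{45},\qquad\qquad x_{j-1}\geq\frac1{4N^3}\ \Rightarrow\ \lambda_j\leq1.
\]
\end{enumerate}
\end{lemma}

\section{Evolution of the Second Moment Matrix}\label{section main}

\subsection{Dissipation and Homogeneity}

In this subsection and the next, $f$ is the loss \eqref{eq hard}. We isolate the properties of the dynamics on which the lower bound rests.

\begin{definition}
A piecewise continuous curve $X:[0,T]\to\Sym^d$ of positive semidefinite matrices is {\em admissible} if the following hold for $0\leq s\leq t\leq T$, where $G=\nabla f(X)$.
\begin{enumerate}[label=(D\arabic*), ref=(D\arabic*)]
\item\label{D1} {\em Energy}: $f(X(t))\leq2$ and $\omega(0)\leq\frac18$.
\item\label{D2} {\em Dissipation}: There is a function $e\geq0$ with $\int_0^Te^2\leq200$ such that
\[
|G_jX_j|(t)\leq N^{-22}+e(t)\qquad(0\leq j\leq n).
\]
\item\label{D3} {\em Homogeneity}: For $1\leq j\leq n$,
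\[
\det X_j(t)\leq\det X_j(s)\,\exp\left(10+(t-s)-2\int_s^t\tr G_j\right).
\]
\item\label{D4} {\em Slow clock}: $|\omega(t)-\omega(s)|\leq N^{-64}(1+t-s)$.
\end{enumerate}
\end{definition}

We regard gradient descent as a curve by setting $X(t)=X^k$ for $t_k\leq t<t_{k+1}$, where $t_k=\eta_0+\dots+\eta_{k-1}$.

\begin{lemma}\label{lemma admissible}
Assume that $f(X(0))\leq2$ and $\omega(0)\leq\frac18$. Then, for every width $m$, the gradient flow and gradient descent with \ref{S1} and \ref{S2} generate admissible curves.
\end{lemma}

\subsection{Growth and Decay of Determinants}

The next statement involves no dynamics. At a critical point, the trace of $G_j$ is $(1+\lambda_j^2)\,\partial f/\partial x_j$. The residual $p_j$ makes the factor $1+\lambda_j^2$ large while block $j$ waits for its turn, and small when $x_j$ is pulled upwards.

\begin{lemma}\label{lemma critical}
Let $X\succeq0$ satisfy $f(X)\leq2$, $\omega\geq\frac18$ and
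\begin{equation}\label{eq almost critical}
|G_jX_j|\leq N^{-21}\qquad(0\leq j\leq n).
\end{equation}
Then the following hold for $1\leq j\leq n$.
\begin{enumerate}
\item $x_j\leq\max\{x_{j-1},N^{-7}\}$.
\item If $\omega\leq\frac14$, then $x_0\leq N^{-7}$.
\item If $x_{j-1}\leq N^{-7}$, then $\tr G_j\geq N^3$.
\item In all cases, $\tr G_j\geq-11N$.
\end{enumerate}
\end{lemma}

By \ref{D2}, condition \eqref{eq almost critical} fails only for a polynomial amount of time. This is too short to compete with the exponential rates in \ref{D3}.

\begin{lemma}\label{lemma slow}
If $X$ is admissible on $[0,T]$ and $T\leq N^{n+63}$, then $f(X(T))\geq\frac1{11}$.
\end{lemma}

\subsection{Main Results: Lower Bounds}

Throughout this subsection, $n\geq1$ and $N\geq1000\,n$ are integers. The theorem in the introduction is the case $N=1000\,n$ of the following.

\begin{theorem}\label{theorem main}
Let $d=2n+2$. There is a least squares loss $f$ on $\Sym^d$ with $3n+2$ measurements and the following properties.
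\begin{enumerate}
\item The entries of $A_i$ and $b$ are fractions with numerator and denominator at most $N^C$ in modulus, and $f(X^*)=0$ for a matrix with $N^{-C}I\preceq X^*\preceq N^CI$.
\item For every $m$ and every $U(0)\in\R^{d\times m}$ with $\|U(0)\|\leq N$, the gradient flow satisfies
\[
f(X(t))\geq\frac1{20}\,f(X(0))\geq1\qquad\text{for all }t\leq N^n.
\]
\item From the same initial conditions, gradient descent with \ref{S1} and \ref{S2} satisfies $f(X^k)\geq\frac1{20}f(X^0)\geq1$ for all $k\leq N^n$.
\end{enumerate}
\end{theorem}

The measurements in Theorem \ref{theorem main} do not determine $X^*$, but this is not the cause of the delay.

\begin{theorem}\label{theorem strongly convex}
Let $d=2n+2$. There is a least squares loss with $N^{-C}|X|\leq|\A X|\leq N^C|X|$ for all $X\in\Sym^d$ which vanishes at the same $X^*$ and satisfies statement (2) of Theorem \ref{theorem main}.
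\end{theorem}

The symmetry of the factorization is not essential either. The next objective is that of a two-layer linear network with weight decay, or equivalently the factorized form of least squares with a nuclear norm penalty.

\begin{theorem}\label{theorem weight decay}
Let $d=2n+2$. There are $3n+2$ matrices $A_i$ and numbers $b_i$, and a constant $\mu>0$, all of norm at most $N^C$, such that the following holds for all $m\geq d$. Every gradient flow of
\[
L(U,V)=\frac12\sum_i\big(\langle A_i,UV^T\rangle-b_i\big)^2+\frac\mu2\big(|U|^2+|V|^2\big),\qquad U,V\in\R^{d\times m},
\]
with $\|U(0)\|,\|V(0)\|\leq N$ satisfies
\[
L(U(t),V(t))-\min L\geq\frac1{20}\big[L(U(0),V(0))-\min L\big]\geq1\qquad\text{for all }t\leq N^n.
\]
\end{theorem}

For isotropic initial conditions, the measurements can be taken to have rank one.

\begin{theorem}\label{theorem network}
Let $d=8n+6$. There are at most $3d$ samples $(a_i,b_i)\in\R^d\times\R$ of norm at most $N^C$ with the following properties. They are fitted exactly by a network with quadratic activation and $d$ neurons of norm at most $N^C$. If $\pi_0$ is the standard Gaussian, or any other measure with $X_{\pi_0}=I$, then the Wasserstein gradient flow of the empirical risk satisfies
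\[
\mathcal R(\pi_t)\geq\frac1{20}\,\mathcal R(\pi_0)\geq1\qquad\text{for all }t\leq N^n.
\]
\end{theorem}

\subsection{Main Results: An Upper Bound}

From an initial condition of full rank, the plateaus do end. Here the argument of \cite{Woj20} can be made quantitative in its original direction. For $B\geq2$, consider any least squares loss and initial condition such that
\begin{enumerate}[label=(B), ref=(B)]
\item\label{B} $\|\A\|\leq B$, $f(X(0))\leq B$, $X(0)\succeq B^{-1}I$, and $\tr X\leq B$ for all $X\succeq0$ with $f(X)\leq f(X(0))$.
\end{enumerate}
Let $T_d(B,\eps)$ be the supremum, over all such problems in dimension $d$, of the first time at which the gradient flow satisfies $f(X(t))\leq\min_{X\succeq0}f+\eps$.

\begin{theorem}\label{theorem upper}
For $0<\eps\leq1$, we have $T_d(B,\eps)\leq\exp\big(C_d\,B^4\,\eps^{-1}\log(B/\eps)\big)$.
\end{theorem}

\begin{corollary}\label{corollary both}
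For even $d\geq4$ and $B\geq d^C$,
\[
B^{d/C}\leq T_d(B,1)\leq\exp\big(C_d\,B^4\log B\big).
\]
\end{corollary}

In particular, there is no bound of the form $T_d(B,\eps)\leq C_d\,(B/\eps)^{o(d)}$, however fast $C_d$ is allowed to grow.

\section{Examples}\label{section examples}

The first example describes initial conditions to which the lower bound applies. The other two show which features of the problem it needs.

\begin{example}[Initial condition]
Theorem \ref{theorem main} covers $U(0)=\alpha I$ for all $0<\alpha\leq N$. If $m\geq d$ and $U(0)$ has independent centered Gaussian entries of variance $\alpha^2/m$, then $\|U(0)\|\leq3\alpha$ with probability at least $1-2e^{-m/2}$. The theorem thus also covers Gaussian initialization at every scale $\alpha\leq N/3$, even if $\alpha$ is chosen with knowledge of the instance.
\end{example}

\begin{example}[Commuting measurements]
Suppose that the $A_i$ commute, that $X(0)=\alpha I$ and that $X^*$ minimizes $f$ over $X\succeq0$. We recall the mirror flow argument. Since $\log X(t)=\log X(0)-2\int_0^tG$, convexity gives
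\[
\frac d{dt}\big[\tr X-\langle X^*,\log X\rangle\big]=-2\langle G,X-X^*\rangle\leq-2\big[f(X)-f(X^*)\big].
\]
The bracket on the left is minimal at $X=X^*$, so
\[
f(X(t))-f(X^*)\leq\frac{\alpha d-\tr X^*+\langle X^*,\log(X^*/\alpha)\rangle}{2t}.
\]
In \eqref{eq hard}, all measurement matrices are diagonal except those of the $q_j$. One off-diagonal measurement per block thus makes the difference between polynomial and exponential time.
\end{example}

\begin{example}[Other algorithms]
Projected gradient descent on $X$ has excess loss at most $\|\A\|^2|X^0-X^*|^2/(2k)$ after $k$ steps, so our instances are easy as convex problems. Their factorized landscape is also benign in a quantitative sense. Let $m>d$, and suppose that $|GU|\leq\eps$ and that the Hessian of $\frac12f(UU^T)$ is bounded below by $-\eps$. Testing it with $w\xi^T$, where $U\xi=0$, gives $G\succeq-\eps I$. Therefore
\[
f(X)-f(X^*)\leq\langle G,X-X^*\rangle\leq\eps\big(|U|+\tr X^*\big).
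\]
Approximate second order critical points of this kind are what perturbed gradient descent is designed to find efficiently \cite{JGN17}.
\end{example}

\section{Conclusion}\label{section conclusion}

Over-parametrization removes the spurious local minima of a factorized least squares problem, but it does not make gradient descent a polynomial time algorithm. The dynamics can shrink the additional directions at an exponential rate, and then has to wait until they have grown back. The construction has limitations which suggest further questions.
\begin{itemize}
\item Our strongly convex examples have a large polynomial condition number. We do not know whether exponential time can occur if the condition number is bounded independently of $d$.
\item The two bounds in Corollary \ref{corollary both} do not match. It is open whether $T_d(B,\eps)$ is polynomial in $B/\eps$ for each fixed $d$.
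\item Like the bounds of \cite{DJL17,LWCC23}, ours concerns exact arithmetic. Rounding errors or gradient noise may keep the determinants away from zero. It would be interesting to know whether mini-batch noise alone restores a polynomial bound.
\end{itemize}

\appendix

\section{Proofs}\label{appendix proofs}

\subsection{Proofs from Section \ref{section background}}

We first compute the gradient of \eqref{eq hard}. Write $g_j=\partial f/\partial x_j$ and $\kappa_j=\partial f/\partial y_j$, so that $G_0=g_0$ and $\tr G_j=g_j+\kappa_j$ for $j\geq1$. With the conventions $x_{n+1}=x_n$ and $r_{n+1}=\kappa_{n+1}=0$, we have
\begin{equation}\label{eq gradient}
\kappa_j=N^{17}p_j\quad(1\leq j\leq n),\qquad g_j=h_j-N^{-9}\kappa_{j+1}\quad(0\leq j\leq n),
\end{equation}
where
\begin{equation}\label{eq chain}
\begin{aligned}
h_0&=Nr_1-r_0=N^2(x_0-x_1)+x_0+1-2\omega-\frac nN,\\
h_j&=N(r_{j+1}-r_j)=N^2(2x_j-x_{j-1}-x_{j+1})+\frac1N\qquad(1\leq j\leq n).
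\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma basic}]
The residuals determine first $\omega$, then $x_0$, then
\begin{equation}\label{eq telescope}
x_j=x_0-\frac1N\sum_{i=1}^j\Big(r_i+\frac{n+1-i}{N^2}\Big),
\end{equation}
and finally
\begin{equation}\label{eq yz}
y_j=N^{-17}\big(N^8x_{j-1}+N\omega+p_j\big),\qquad z_j=N^{-14}\big(N\omega+q_j\big).
\end{equation}
This proves the basis property and the bound on the inverse. Each measurement matrix has norm at most $2N^{17}$, so $\|\A\|\leq N^{18}$. If all residuals vanish, then $\omega=x_0=1$, $x_j\in[\frac12,1]$, $y_j\in[\frac12N^{-9},2N^{-9}]$ and $z_j=N^{-13}$. This gives the bounds on $X^*$.

Now let $X\succeq0$ and $f(X)\leq2$, so that all residuals are at most $2$ in modulus.

{\bf First claim.} We have $\omega\leq3$ and $x_0\leq7$. By \eqref{eq telescope}, $|x_j-x_0|\leq3n/N\leq0.003$. Thus $x_j\leq8$, and $y_j\leq1$ by \eqref{eq yz}. The bounds on $\tr X_j$ and $\tr X$ follow. Since $|h_j|\leq4N$ and $|\kappa_j|\leq2N^{17}$, we get $|\tr G_j|\leq N^{18}$ from \eqref{eq gradient}. Finally,
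\[
N^{67}|G_{-1}|=\Big|r_{-1}+2r_0-N\sum_j(p_j+q_j)\Big|\leq6+4nN\leq N^2.
\]
Note that the last estimate uses only the bound on the residuals.

{\bf Second claim.} If $\omega\leq\frac14$, then $f\geq\frac12r_{-1}^2\geq\frac9{32}$. If $x_j\leq N^{-7}$, then $x_0\leq0.01$, and
\[
0.98\leq(1-x_0)^2=(r_0-2r_{-1})^2\leq5\,(r_0^2+r_{-1}^2)\leq10f.
\]

{\bf Third claim.} For $\frac18\leq\omega\leq3$, the numbers $N\omega+p_j$ and $N\omega+q_j$ lie in $[N/9,4N]$, and their ratio lies in $[\frac12,2]$. Since $x_{j-1}\geq0$, \eqref{eq yz} gives $y_j\geq N^{-17}$ and
\[
\lambda_j=N^3\,\frac{N\omega+q_j}{N^8x_{j-1}+N\omega+p_j}\in(0,2N^3].
\]
Hence $z_j^2/y_j=\lambda_jz_j\leq8N^{-10}\leq N^{-9}$. If $x_{j-1}\leq N^{-7}$, the denominator is at most $5N$, so $\lambda_j\geq N^3/45$. If $x_{j-1}\geq\frac14N^{-3}$, it is at least $N^5/4$, so $\lambda_j\leq16/N\leq1$.
\end{proof}

\subsection{Proofs from Section \ref{section main}}

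We denote by $U_j$ the rows of $U$ which belong to block $j$. Then $X_j=U_jU_j^T$, and $\|U_j\|\leq3$ for $j\geq0$ whenever $f(X)\leq2$.

\begin{proof}[Proof of Lemma \ref{lemma admissible}]
Both dynamics decrease $f$, which gives \ref{D1}. Since $G$ is block diagonal, $|G_jX_j|=|(GU)_jU_j^T|\leq3|GU|$. By \eqref{eq flow} or \ref{S2}, we have $\int|GU|^2\leq2$. Thus \ref{D2} holds with $e=3|GU|$.

{\bf Gradient flow.} Each block solves $\dot X_j=-G_jX_j-X_jG_j$, so
\[
\frac d{dt}\det X_j=-2\,\tr G_j\,\det X_j,\qquad|\dot\omega|=2\,|G_{-1}|\,\omega\leq6N^{-65}.
\]
These imply \ref{D3} and \ref{D4}.

{\bf Gradient descent.} We have $X_j^{k+1}=(I-\eta_kG_j^k)X_j^k(I-\eta_kG_j^k)$. Every eigenvalue $a$ of $\eta_kG_j^k$ satisfies $0\leq1-a\leq\exp(-a)$ by \ref{S1}, so
\[
\det X_j^{k+1}\leq\exp\big(-2\eta_k\tr G_j^k\big)\det X_j^k.
\]
We multiply these inequalities over the steps between $s$ and $t$. Since $\eta_k|\tr G_j^k|\leq2$, the two incomplete steps at the ends change the exponent by at most $8$. This proves \ref{D3}. Similarly, $|\omega^{k+1}-\omega^k|\leq3\eta_k|G_{-1}^k|\,\omega^k\leq N^{-64}\eta_k$, which gives \ref{D4} because $\eta_k\leq1$.
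\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma critical}]
{\bf Step 1.} Let $1\leq j\leq n$ and let $c_j$ be the off-diagonal entry of $G_j$. Omitting the index $j$, the product $G_jX_j$ is
\[
M=\begin{pmatrix}gx+cz&gz+cy\\cx+\kappa z&cz+\kappa y\end{pmatrix}.
\]
With $\lambda=z/y$ we can eliminate $c$:
\[
M_{22}-\lambda M_{12}=y\,(\kappa-\lambda^2g),\qquad M_{11}-\lambda M_{12}=g\,\Big(x-\frac{z^2}y\Big).
\]
By \eqref{eq almost critical} and Lemma \ref{lemma basic}(3), both expressions are at most $3N^{-18}$ in modulus, and $y\geq N^{-17}$. Thus
\begin{equation}\label{eq two identities}
|\kappa_j-\lambda_j^2g_j|\leq1,\qquad|g_j|\,\Big(x_j-\frac{z_j^2}{y_j}\Big)\leq N^{-17}.
\end{equation}

{\bf Step 2.} We show by downward induction that
\begin{equation}\label{eq g and h}
|g_j-h_j|\leq\frac1{4N},\qquad|g_j|\leq5N\qquad(0\leq j\leq n).
\end{equation}
The second bound follows from the first since $|h_j|\leq4N$. For $j=n$ we have $g_n=h_n$. If \eqref{eq g and h} holds for $j+1$, then $|\kappa_{j+1}|\leq4N^6\cdot5N+1\leq21N^7$ by \eqref{eq two identities}. Now \eqref{eq gradient} gives $|g_j-h_j|\leq21N^{-2}\leq\frac1{4N}$.

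{\bf Step 3.} Suppose that (1) fails for some $j$, and choose $i\in\{j,\dots,n\}$ such that $x_i$ is maximal. Then $x_i>N^{-7}$, $x_i\geq x_{i-1}$ and $x_i\geq x_{i+1}$. By \eqref{eq chain} we have $h_i\geq\frac1N$, hence $g_i\geq\frac1{2N}$. The second inequality in \eqref{eq two identities} gives $x_i\leq N^{-9}+2N^{-16}<N^{-7}$, a contradiction.

For (2), suppose that $\omega\leq\frac14$ and $x_0>N^{-7}$. Then $x_1\leq x_0$ by (1), so $h_0\geq\frac12-\frac nN$ and $g_0\geq\frac14$. This contradicts $|g_0x_0|\leq N^{-21}$.

{\bf Step 4.} By \eqref{eq two identities},
\begin{equation}\label{eq trace}
\tr G_j\geq(1+\lambda_j^2)\,g_j-1.
\end{equation}
If $x_{j-1}\leq N^{-7}$, then $x_{j+1}\leq N^{-7}$ by (1). Thus $h_j\geq N^{-1}-2N^{-5}$ and $g_j\geq\frac1{2N}$. Since $\lambda_j\geq N^3/45$, we obtain $\tr G_j\geq N^5/4050-1\geq N^3$. This is (3).

If $g_j\geq0$, then (4) is immediate from \eqref{eq trace}. If $g_j<0$, then $h_j<\frac1{4N}$, which means that
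\[
x_{j-1}+x_{j+1}-2x_j>\frac3{4N^3}.
\]
By (1), $x_{j+1}\leq x_j+N^{-7}$. As $x_j\geq0$, it follows that $x_{j-1}\geq\frac14N^{-3}$, and hence $\lambda_j\leq1$. Now \eqref{eq g and h} and \eqref{eq trace} give $\tr G_j\geq-10N-1\geq-11N$.
\end{proof}

We can now compare the two time scales.

\begin{proof}[Proof of Lemma \ref{lemma slow}]
Assume that $f(X(T))<\frac1{11}$. By Lemma \ref{lemma basic}(2),
\begin{equation}\label{eq final}
\omega(T)>\frac14,\qquad x_j(T)>N^{-7}\quad(0\leq j\leq n).
\end{equation}
Call a time {\em good} if \eqref{eq almost critical} holds. At all other times $e\geq\frac12N^{-21}$, so by \ref{D2} they form a set of measure at most $800N^{42}\leq N^{43}$. Let
\[
\tau=\sup\Big\{t\in[0,T]:\omega(t)\leq\frac18\Big\},\qquad T_j=N^{63+j}.
\]
Lemma \ref{lemma basic}(3) applies at all times in $(\tau,T]$, and Lemma \ref{lemma critical} applies at the good ones. We prove by induction on $j=0,\dots,n$ that
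\begin{equation}\label{eq induction}
T>\tau+T_j,\qquad\text{and}\qquad x_j\leq N^{-7}\ \text{ at all good times in }(\tau,\tau+T_j].
\end{equation}
For $j=n$, this contradicts $T\leq N^{n+63}$.

{\bf Base case.} By \ref{D4}, we have $\omega(t)\leq\frac18+N^{-64}(1+N^{63})\leq\frac14$ for $\tau\leq t\leq\min\{T,\tau+T_0\}$. Hence $T>\tau+T_0$ by \eqref{eq final}. The bound on $x_0$ is Lemma \ref{lemma critical}(2).

{\bf Inductive step.} Assume \eqref{eq induction} for $j-1$, and let $t$ lie in the interval
\[
J=\big[\tau+T_{j-1},\,\min\{T,\tau+T_j\}\big].
\]
By Lemma \ref{lemma critical}, $\tr G_j\geq N^3$ at good times in $(\tau,\tau+T_{j-1}]$, and $\tr G_j\geq-11N$ at later good times. At the remaining times, these bounds fail by at most $2N^{18}$. Therefore
\[
\int_\tau^t\tr G_j\geq N^3\,T_{j-1}-11N\,T_j-2N^{61}.
\]
We insert this into \ref{D3} and use $\det X_j(\tau)\leq81$ and $T_j=NT_{j-1}$ to find
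\[
\det X_j(t)\leq\exp\Big(15+4N^{61}+\big(N+22N^2-2N^3\big)T_{j-1}\Big)\leq\exp\big(-N^{63}\big).
\]
By \eqref{eq schur} and Lemma \ref{lemma basic}(3),
\[
x_j(t)\leq N^{-9}+N^{17}\exp\big(-N^{63}\big)\leq N^{-7}\qquad\text{for all }t\in J.
\]
In view of \eqref{eq final}, this shows that $T\notin J$, so $T>\tau+T_j$. At good times in $(\tau,\tau+T_{j-1}]$, the bound on $x_j$ follows from the bound on $x_{j-1}$ by Lemma \ref{lemma critical}(1).
\end{proof}

In the following proofs, the objective in the statement is obtained by the scaling \eqref{eq scaling} with $S=N^{122}$. We work with the unscaled objective. The initial conditions then satisfy $\|U(0)\|\leq N^{-60}$, and $f$ continues to denote \eqref{eq hard}. Since $f(0)\leq1+n^3N^{-4}$ and $\|\A\|\leq N^{18}$,
\begin{equation}\label{eq initial}
f(Y)\leq1.1\quad\text{and}\quad|\omega(Y)|\leq\frac18\qquad\text{for all }Y\in\Sym^{2n+2}\text{ with }\|Y\|\leq N^{-100}.
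\end{equation}
In each case we show that the excess objective is at most $1.2$ initially and at least $\frac1{12}$ up to time $N^n$. After multiplication by $S$, this implies the stated inequalities.

\begin{proof}[Proof of Theorem \ref{theorem main}]
Statement (1) follows from \eqref{eq residuals}, \eqref{eq scaling} and Lemma \ref{lemma basic}. By \eqref{eq initial} and Lemma \ref{lemma admissible}, both dynamics generate admissible curves. Lemma \ref{lemma slow} gives (2). It also gives (3), since $t_k\leq k$ by \ref{S1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem strongly convex}]
Let $X^\circ$ be the part of $X$ outside the diagonal blocks, and set
\[
\hat f(X)=f(X)+\frac\nu2|X^\circ|^2,\qquad\nu=N^{-200}.
\]
This is a least squares loss which vanishes at $X^*$. It satisfies the two-sided bound by Lemma \ref{lemma basic}, and its gradient is $\hat G=G+\nu X^\circ$. Along its gradient flow, $f\leq\hat f\leq1.2$, which gives \ref{D1}. Denoting the off-diagonal blocks by $X_{ji}$, we have
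\[
\dot X_j=-G_jX_j-X_jG_j-2Z_j,\qquad Z_j=\nu\sum_{i\neq j}X_{ji}X_{ji}^T\succeq0,\qquad|Z_j|\leq\nu(\tr X)^2\leq N^{-64}.
\]
Since $G_jX_j+Z_j=(\hat GU)_jU_j^T$, condition \ref{D2} holds with $e=3|\hat GU|$. The adjugate of $X_j$ is positive semidefinite, so $\frac d{dt}\det X_j\leq-2\tr G_j\det X_j$, which gives \ref{D3}. Finally, $|\dot\omega|\leq6N^{-65}+2N^{-131}$ gives \ref{D4}. By Lemma \ref{lemma slow}, $\hat f\geq f\geq\frac1{11}$ up to time $N^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem weight decay}]
Let $A_i,b$ be the data of \eqref{eq hard}. By Lemma \ref{lemma basic}, $I=\sum_i\beta_iA_i$ with $|\beta|\leq N^C$. We take $\mu=N^{100}$ and use $b+\mu\beta$ in place of $b$ in the definition of $L$. The scaled objective $S\,L(U/\sqrt S,V/\sqrt S)$ has the same form, with the same $\mu$. Put
\[
P=\frac{U+V}2,\qquad Q=\frac{U-V}2,\qquad X=PP^T,\qquad Y=X-QQ^T.
\]
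Then $Y$ is the symmetric part of $UV^T$. Up to a constant, $L$ equals $f(Y)-\mu\tr Y+\mu(|P|^2+|Q|^2)$. Since $m\geq d$, we conclude that
\[
L-\min L=f(Y)+2\mu|Q|^2.
\]
This quantity is at most $1.2$ initially by \eqref{eq initial}, and hence at all times. In particular, $|Q|^2\leq N^{-100}$. The residual vectors of $X$ and $Y$ therefore differ by at most $N^{-82}$, and $H=\nabla f(Y)$ differs from $G=\nabla f(X)$ by at most $N^{-64}$. Thus $X$ satisfies \ref{D1}.

The gradient flow reads $\dot U=-(H-\mu I)V-\mu U$ and $\dot V=-(H-\mu I)U-\mu V$. Hence $\dot P=-HP$, and $\int|HP|^2\leq1$ because $|\dot U|^2+|\dot V|^2\geq2|\dot P|^2$. As $H$ is block diagonal, we obtain for $j\geq0$
\[
|G_jX_j|\leq3|HP|+9N^{-64},\qquad\frac d{dt}\det X_j=-2\tr H_j\det X_j\leq(1-2\tr G_j)\det X_j.
\]
These give \ref{D2} and \ref{D3}. Since $f(Y)\leq2$, we have $|H_{-1}|\leq N^{-65}$, which gives \ref{D4}. By Lemma \ref{lemma slow}, $f(X)\geq\frac1{11}$ up to time $N^n$, and so $f(Y)\geq\frac1{12}$.
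\end{proof}

For measurements of rank one, we remove the negative signs in \eqref{eq residuals} by slack variables. The dissipation bound shows that they stay close to equilibrium.

\begin{proof}[Proof of Theorem \ref{theorem network}]
The unscaled initial condition is $X(0)=\alpha I$ with $\alpha=N^{-122}$. Let $K=N^{18}$.

{\bf Step 1.} Every residual $\rho$ of $f$ can be written as
\[
\rho=v_0^TXv_0-v_1^TXv_1-v_2^TXv_2-b,\qquad|b|\leq1,\quad|v_l|^2\leq N^{17},
\]
where each $v_l$ is zero or supported in a single block. For $q_j$, this uses the vectors $\frac12N^7(1,\pm1)$ in block $j$. For each $\rho$ we add two coordinates with unit vectors $u_1,u_2$, regarded as new $1\times1$ blocks. The dimension becomes $8n+6$, and $f$ and $G$ are evaluated on the original coordinates. Set $\sigma_l=\frac K\alpha u_l^TXu_l$ and
\[
\rho_0=v_0^TXv_0+\sigma_1+\sigma_2-2K-\frac b3,\qquad\rho_l=v_l^TXv_l+\sigma_l-K+\frac b3\quad(l=1,2).
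\]
Then $\rho=\rho_0-\rho_1-\rho_2$. Summing over all residuals of $f$, the Cauchy-Schwarz inequality gives
\[
\hat f:=\frac32\sum\big(\rho_0^2+\rho_1^2+\rho_2^2\big)\geq f.
\]

{\bf Step 2.} Let $\theta=\sqrt3/2$, $\theta'=\sqrt{3/2}$ and $\zeta=\sqrt{K/\alpha}$. For each $\rho$ we take the eight samples
\[
\Big(\sqrt\theta\,(v_0\pm\zeta u_1\pm\zeta u_2),\ \theta\,\big(2K+\tfrac b3\big)\Big),\qquad\Big(\sqrt{\theta'}\,(v_l\pm\zeta u_l),\ \theta'\big(K-\tfrac b3\big)\Big)\quad(l=1,2),
\]
with all choices of signs. There are $24n+16\leq3d$ samples in total. At a block diagonal $X$, their residuals are $\theta\rho_0$ and $\theta'\rho_l$, regardless of the signs. Their least squares loss then equals $\hat f$. Its gradient $\hat G$ is block diagonal, because the mixed terms cancel in the sum over signs. The flow from $\alpha I$ thus stays block diagonal, and $\mathcal R=\frac12\hat f$ along it.

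On $\{f\leq2\}$ we have $v_l^TXv_l\leq9N^{17}$. Extending $X^*$ by $\sigma_l=K-\frac b3-v_l^TX^*v_l>0$ gives a positive definite zero of $\hat f$ of norm at most $N^C$. Its spectral decomposition yields the network with $d$ neurons.

{\bf Step 3.} Initially $\sigma_l=K$, so $\rho_0$, $-\rho_1$ and $-\rho_2$ all lie within $N^{-105}$ of $-\frac b3$. Hence $f\leq\hat f\leq1.2$ along the flow, which gives \ref{D1}. It follows that $|\rho_l|\leq1$ for $l=0,1,2$, and thus that $\sigma_l\geq K/2$ and $u_l^TXu_l\geq\alpha/2$ for $l=1,2$.

Let $\delta_l=\rho_0+\rho_l$. The entry of $\hat G$ which belongs to $u_l$ is $3K\delta_l/\alpha$. By \eqref{eq flow}, we have $\int\tr(\hat GX\hat G)\leq1$. Summing over all $6n+4$ new coordinates, we deduce that
\[
\int_0^\infty\sum\delta_l^2\d t\leq\frac\alpha{K^2}.
\]
On the original coordinates, the difference $E=\hat G-G$ is
\[
E=\sum\Big[(\delta_1+\delta_2)\,v_0v_0^T+(2\delta_1-\delta_2)\,v_1v_1^T+(2\delta_2-\delta_1)\,v_2v_2^T\Big].
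\]
Therefore $|E|\leq4N^{17}\sum|\delta_l|\leq K(\sum\delta_l^2)^{1/2}$ and $\int|E|^2\leq1$.

Now \ref{D2} holds with $e=3\tr(\hat GX\hat G)^{1/2}+9|E|$, for which $\int e^2\le144$. Condition \ref{D3} follows from $\frac d{dt}\det X_j=-2\tr\hat G_j\det X_j$ and $2|\tr E_j|\leq1+2|E|^2$. Finally, $2n+2$ of the vectors $v_l$ are supported in block $-1$, and they satisfy $|v_l|^2\leq N^{-66}$. Thus $|\hat G_{-1}|\leq3(2n+2)N^{-66}\leq N^{-65}$, which gives \ref{D4}. By Lemma \ref{lemma slow}, $\hat f\geq\frac1{11}$ up to time $N^n$.
\end{proof}

\section{The Upper Bound}\label{appendix upper}

In \cite{Woj20}, the velocity potential is assumed to have a unique limit. For a quantitative statement we bound its total variation instead, by the following result of D'Acunto and Kurdyka.

\begin{theorem}[\cite{DK21}]\label{theorem length}
For all $p$ and $k$ there is a constant $\ell(p,k)$ with the following property. A gradient trajectory of a polynomial of degree at most $k$ on $\R^p$ which stays in a ball of radius $R$ has length at most $\ell(p,k)\,R$.
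\end{theorem}

In Step 3 below, a gap in the spectrum of $G$ takes the place of the regular value in the cone argument of \cite{CB18} and \cite[Lemma 3.4]{Woj20}.

\begin{proof}[Proof of Theorem \ref{theorem upper}]
By \ref{B}, there is a minimizer $X^*$, and $\tr X^*\leq B$. Along the flow, $\tr X\leq B$ and $\|G\|\leq B\sqrt{2B}\leq B^2$. Let $\Psi(t,s)$ be the solution operator of $\dot w=-Gw$, so that $X(t)=\Psi(t,s)X(s)\Psi(t,s)^T$. Gr\"onwall's inequality gives
\begin{equation}\label{eq omni}
X(s)\succeq B^{-1}\exp(-2B^2s)\,I.
\end{equation}
Let $T\in[0,\infty]$ be the first time at which $f(X)\leq f(X^*)+\eps$, and set $\delta=\eps/((4d+6)B)$.

{\bf Step 1.} Since the equation for $X$ is closed, we may take $U(0)=X(0)^{1/2}$. Then $U$ is a gradient trajectory of a quartic on $\R^{d\times d}$ in a ball of radius $\sqrt B$. We have $|\dot G|\leq2B^2|U||\dot U|$, so Theorem \ref{theorem length} gives $\int_0^\infty|\dot G|\leq2\,\ell(d^2,4)\,B^3$. We can thus divide $[0,T)$ into at most $1+2\,\ell(d^2,4)B^3/\delta$ intervals, on each of which $G$ stays within $\delta$ of its value at the left endpoint. Let $s$ be such an endpoint and $t$ any point of its interval. We claim that
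\begin{equation}\label{eq phase}
1+t\leq\Big(1+\frac{B^2}\delta\Big)(1+s).
\end{equation}
Multiplying these inequalities over all intervals proves the theorem.

{\bf Step 2.} Suppose that $G(s)\succeq-(2d+2)\delta I$. On $[s,t]$ we then have $G\succeq-\frac\eps{2B}I$, so $\langle G,X^*\rangle\geq-\eps/2$. By convexity,
\[
\frac d{dt}\tr X=-2\langle G,X-X^*\rangle-2\langle G,X^*\rangle\leq-2\eps+\eps=-\eps.
\]
Hence $t-s\leq B/\eps$, which implies \eqref{eq phase}.

{\bf Step 3.} Otherwise, $-G(s)$ has an eigenvalue larger than $(2d+2)\delta$. One of the $d+1$ numbers $\delta,3\delta,\dots,(2d+1)\delta$ has distance at least $\delta$ from the spectrum of $-G(s)$. Call it $\gamma$, and let $H=-G(s)-\gamma I$. Then $|Hw|\geq\delta|w|$ for all $w$, and the largest eigenvalue of $H$ is positive. Along solutions of $\dot w=-Gw$ on $[s,t]$,
\[
\frac d{dt}\langle w,Hw\rangle=2\gamma\langle w,Hw\rangle+2|Hw|^2-2\big\langle Hw,(G-G(s))w\big\rangle\geq2\gamma\langle w,Hw\rangle.
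\]
If $w(s)$ is a unit eigenvector for the largest eigenvalue of $H$, it follows that $|w(t)|^2\geq\exp(2\delta(t-s))$. With \eqref{eq omni}, we obtain
\[
B\geq\tr X(t)\geq B^{-1}\exp\big(-2B^2s+2\delta(t-s)\big).
\]
Thus $t-s\leq(B^2s+\log B)/\delta$, which again implies \eqref{eq phase}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary both}]
The upper bound is Theorem \ref{theorem upper}. By Lemma \ref{lemma basic}, there is an absolute constant $C_0$ such that the loss of Theorem \ref{theorem main} with $X(0)=I$ satisfies \ref{B} whenever $B\geq N^{C_0}$. Take $n=d/2-1$ and $N=\lfloor B^{1/C_0}\rfloor$, which is at least $1000\,n$ if $C$ is large enough. The loss is at least $S/11>1$ up to time $N^n\geq B^{d/C}$.
\end{proof}

\end{document}
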